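\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\oth}{\mathring{\theta}}

\begin{document}
\title[Positive mass on spherical CR 5-manifolds]{Positive mass theorem and the CR Yamabe equation on spherical 5-manifolds: a proof without spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Chiu proved a positive mass theorem for asymptotically flat, spherical pseudohermitian spin manifolds of dimension 5, and used it to find minimum energy solutions of the CR Yamabe equation. We give a short proof of both results which does not need the spin assumption. It is based on the maximum principle and an integration by parts on the Heisenberg group.
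\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A strictly pseudoconvex CR manifold $(M,J)$ of dimension $2n+1$ determines its contact form $\theta$ only up to a positive factor. The form $u^{2/n}\theta$ has Tanaka-Webster scalar curvature $1$ exactly when $u$ solves the CR Yamabe equation
\begin{equation}\label{YE}
(2+\tfrac2n)\Delta_bu+Wu=u^{1+\frac2n}
\end{equation}
(see the Appendix for the notation; all manifolds are smooth and connected). For closed $M$, the minimizer problem asks for a solution which attains the CR Yamabe constant
\begin{equation}\label{YC}
\Y(M,J):=\inf_{0<u\in C^\infty(M)}
\frac{\int_M\big((2+\frac2n)|\nabla_bu|^2+Wu^2\big)dV_\theta}
{\big(\int_Mu^{2+2/n}dV_\theta\big)^{n/(n+1)}}.
\end{equation}
We are concerned with the case where $n=2$, $\Y(M,J)>0$ and $J$ is spherical, that is, locally equivalent to the standard structure $\hat J$ of the sphere. We first recall what is known.

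Jerison and Lee showed that a minimizer exists if $\Y(M,J)<\Y(S^{2n+1},\hat J)$ \cite{JL1}, and that this inequality holds if $n\geq2$ and $J$ is not spherical \cite{JL3}. In dimension 3, Cheng, Malchiodi and Yang \cite{CMY} obtained minimizers from a positive mass theorem, assuming that the CR Paneitz operator is nonnegative. For spherical manifolds with $\Y(M,J)>0$, Cheng, Chiu and Yang \cite{CCY} proved that the developing map is injective when $n\geq3$, and a positive mass theorem follows. For $n=2$ they had to assume that the Green's function $G$ of the universal cover has a power $G^s$, $s<1$, which is integrable at infinity. Cheng and Chiu \cite{CC} then proved the following three statements for spin manifolds. As far as we know, theirs is the only earlier proof, and the non-spin case has not been settled before (see \cite{Ch} and \cite{AHP}). Asymptotic flatness and the p-mass $m(J,\theta)$ are defined in Section \ref{SAF}.

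\begin{theorem}\label{PMT}
Let $(N,J,\theta)$ be an asymptotically flat pseudohermitian $5$-manifold with $J$ spherical and $W\geq0$. Then $m(J,\theta)\geq0$, with equality if and only if $(N,J,\theta)$ is isomorphic to the Heisenberg group $(H_2,\mathring J,\oth)$.
\end{theorem}

\begin{corollary}\label{PMTc}
Let $(M,J)$ be a closed spherical CR $5$-manifold with $\Y(M,J)>0$. Then the p-mass of its blow-up at any point is nonnegative, and it vanishes if and only if $(M,J)$ is CR equivalent to $(S^5,\hat J)$.
\end{corollary}

\begin{theorem}\label{YMP}
Let $(M,J)$ be a closed spherical CR $5$-manifold with $\Y(M,J)>0$. Then \eqref{YE} has a smooth positive solution which attains $\Y(M,J)$.
\end{theorem}

Together with \cite{JL1} and \cite{JL3}, Theorem \ref{YMP} shows that the infimum \eqref{YC} is attained on every closed strictly pseudoconvex CR $5$-manifold.

The proof in \cite{CC} uses a Weitzenb\"ock formula for the contact Dirac operator, an isomorphism theorem in weighted Folland-Stein spaces, a deformation of $J$ for the case of zero mass, and an expansion of test functions. We need none of these. Instead we return to the method of Schoen and Yau \cite{SY}, which was adapted to CR geometry in unpublished work of Z. Li and in \cite{CCY}. Pull back the Heisenberg contact form by the developing map, and let $K$ be its conformal factor with respect to a contact form on $M$ with $W>0$. The quotient $v=G/K$ is harmonic for the flat form, and one has to show that $v\equiv1$. For the flat form, whose Reeb field is $T$, one integration by parts gives
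\begin{equation}\label{I1}
\int\phi^2(Tv)^2\leq4\int|\nabla_b\phi|^2|\nabla_bv|^2
\end{equation}
for compactly supported $\phi$. In terms of the contact form of $M$, the weight of $|\nabla_b\phi|^2$ on the right becomes $K|\nabla_bv|^2$. Our main observation is that
\begin{equation}\label{I2}
6K|\nabla_bv|^2=(3\Delta_b+W)\big(G(1-v)\big).
\end{equation}
So the weight is integrable as soon as $G$ is, and $G$ is always integrable. Hence $Tv=0$, which forces $v\equiv1$. This is carried out in Section \ref{SDev}.

In Section \ref{SAF} we compute the p-mass, and we compactify a spherical asymptotically flat end by integrating an ordinary differential equation. Theorem \ref{PMT} and Corollary \ref{PMTc} then follow from the maximum principle (Section \ref{SPMT}). Theorem \ref{YMP} follows directly from Section \ref{SDev}, without reference to the mass (Section \ref{SY}). Section \ref{SEx} gives non-spin examples, and the Appendix states the classical results that we quote.

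Several steps adapt known arguments. The integrability of $G$, and the passage from injectivity to positive mass for blow-ups, are in \cite{SY} and \cite{CCY}; in the CR case that passage is due to Li. Inequality \eqref{I1} is a flat, localized relative of the positivity of the Paneitz operator for $n\geq2$ \cite{GL}, which is also used in \cite{CCY}. Section \ref{SY} is a variant of Aubin's covering lemma; see \cite[Lemma 3.6]{AN}, and \cite{HW} for CR versions. We prove each of these steps in the form in which we use it.

\section{The developing map}\label{SDev}

From now on $n=2$.

\subsection{An estimate for the flat structure}

\begin{lemma}\label{flat}
Let $\Phi:X\to H_2$ be a local CR diffeomorphism, and give $X$ the contact form $\Phi^*\oth$. If $v$ is real and $\Delta_bv=0$, then \eqref{I1} holds for every real $\phi\in C_c^\infty(X)$.
\end{lemma}

\begin{proof}
Lift the standard frame of $H_2$ to a frame $Z_\alpha,Z_{\bar\alpha},T$ on $X$. Write $v_\alpha=Z_\alpha v$ and $v_{\alpha\bar\beta}=Z_{\bar\beta}Z_\alpha v$. By \eqref{comm} and $\Delta_bv=0$,
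\[
v_{\alpha\bar\beta}-\overline{v_{\beta\bar\alpha}}=i\delta_{\alpha\beta}Tv,
\qquad \operatorname{Re}(v_{1\bar1}+v_{2\bar2})=0 .
\]
Thus $v_{2\bar1}=\overline{v_{1\bar2}}$, $v_{2\bar2}=-\overline{v_{1\bar1}}$ and $Tv=2\operatorname{Im}v_{1\bar1}$. Since $Z_{\bar1}$ and $Z_{\bar2}$ commute,
\[
B:=|v_{1\bar1}|^2+|v_{1\bar2}|^2
=v_{2\bar1}v_{1\bar2}-v_{2\bar2}v_{1\bar1}
=Z_{\bar1}(v_2v_{1\bar2})-Z_{\bar2}(v_2v_{1\bar1}).
\]
The fields $Z_{\bar\alpha}$ are divergence free, so
\[
\int\phi^2B=-2\int\phi\,v_2\,(\phi_{\bar1}v_{1\bar2}-\phi_{\bar2}v_{1\bar1})
\leq\int|\phi|B^{1/2}\,|\nabla_b\phi|\,|\nabla_bv| .
\]
The Cauchy-Schwarz inequality and $(Tv)^2\leq4B$ give \eqref{I1}.
\end{proof}

\subsection{Analysis on the universal cover}

Let $(M,J)$ be a closed spherical CR $5$-manifold with a contact form $\theta_0$ of curvature $W_0>0$. Let $\pi:\tM\to M$ be the universal cover, with deck group $\Gamma$. We write $\nabla_b$, $dV$ and $L=3\Delta_b+W_0$ for the objects defined by $\theta_0$, both on $M$ and on $\tM$, and we put
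\[
E(u)=\int(3|\nabla_bu|^2+W_0u^2)\,dV .
\]
Conditions at infinity refer to complements of compact subsets of $\tM$. They are void if $\tM$ is compact.

Choose $0\leq\psi\in C_c^\infty(\tM)$ with $\sum_{\gamma\in\Gamma}\psi\circ\gamma=1$. The partial sums $\phi_j\in C_c^\infty(\tM)$ of this series satisfy
\begin{equation}\label{cut}
0\leq\phi_j\leq1,\qquad |\nabla_b\phi_j|+|L\phi_j|\leq C
\end{equation}
with $C$ independent of $j$, and $\phi_j=1$ on any given compact set for large $j$.

\begin{lemma}\label{min}
Let $P\subset\tM$ be closed and discrete, and let $w\in C^\infty(\tM\setminus P)$ satisfy $Lw\geq0$. If $w\to+\infty$ at each point of $P$ and $\liminf w\geq0$ at infinity, then $w\geq0$.
\end{lemma}

\begin{proof}
Otherwise $w$ attains a negative minimum, where $\Delta_bw\leq0$ and $W_0w<0$.
\end{proof}

\begin{lemma}\label{solve}
For real $f\in C_c^\infty(\tM)$, the equation $Lg=f$ has a smooth solution $g\in L^1\cap L^2$ which tends to $0$ at infinity.
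\end{lemma}

\begin{proof}
Since $E(u)\geq(\min W_0)\|u\|_{L^2}^2$, the Riesz representation theorem gives a weak solution $g\in L^2$. It is smooth by (F1). Take a compact set whose translates under $\Gamma$ cover $\tM$, and a relatively compact neighborhood of it. The estimate in (F1) applies, with one constant, to all translates of this pair which miss the support of $f$. As $g\in L^2$, it follows that $g\to0$ at infinity.

Let $\eta:\mathbb R\to[-1,1]$ be smooth, odd, nondecreasing and zero near $0$. Then $\eta(g)$ has compact support, and
\[
\int W_0\,g\,\eta(g)\leq\int\big(3\eta'(g)|\nabla_bg|^2+W_0\,g\,\eta(g)\big)=\int f\eta(g)\leq\int|f| .
\]
Letting $\eta$ tend to the sign function, we get $g\in L^1$.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{inj}
Every developing map $\Phi:\tM\to S^5=H_2\cup\{\infty\}$ is injective. If $\Phi(p)=\infty$ and $\Phi^*\oth=K\theta_0$, then $K$ tends to $0$ at infinity and is square integrable outside a neighborhood of $p$.
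\end{theorem}

\begin{proof}
Fix any $p\in\tM$. After composing with an automorphism of $S^5$ we may assume that $\Phi(p)=\infty$. The set $P=\Phi^{-1}(\infty)$ is closed and discrete, and injectivity will follow once we show that $P=\{p\}$. On the connected manifold $X=\tM\setminus P$ we have the flat form
\[
\theta_\flat:=\Phi^*\oth=K\theta_0 .
\]
By \eqref{conf}, $LK=0$ on $X$. By \eqref{inv}, $1/K$ extends by zero to a smooth function on $\tM$.

\emph{Step 1: the Green's function.} Take $\chi\in C_c^\infty(X\cup\{p\})$ equal to $1$ near $p$. Then $L(\chi K)$ extends by zero to an element of $C_c^\infty(\tM)$. Solve $Lg=-L(\chi K)$ by Lemma \ref{solve} and put $G=\chi K+g$. Thus $LG=0$ away from $p$. The function $K-G$ equals $-g$ near $p$, so it is smooth there. Lemma \ref{min}, applied to $G$ and to $K-G$, gives $0\leq G\leq K$. The quotient
\[
v:=G/K=\chi+g/K
\]
is smooth on $\tM$, with $0\leq v\leq1$, $v(p)=1$ and $v=0$ on $P\setminus\{p\}$. By \eqref{conf}, $\Delta_b^\flat v=0$ on $X$.

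\emph{Step 2: the weight.} The function $F=G(1-v)$ equals $-gv$ near $p$, so it is smooth on $\tM$. It is integrable, because $0\leq F\leq g$ outside the support of $\chi$. On $X$ we have $F=K(v-v^2)$, and \eqref{conf} gives
\[
LF=3K^2\Delta_b^\flat(v-v^2)=6K^2|\nabla_b^\flat v|_\flat^2=6K|\nabla_bv|^2 .
\]
This is \eqref{I2}. In particular $LF\geq0$ on $\tM$. By \eqref{cut},
\[
\int\phi_j\,LF\,dV=\int F\,L\phi_j\,dV\leq C\int F\,dV .
\]
Hence $LF$ is integrable.

\emph{Step 3: $v\equiv1$.} Let $T$ be the Reeb field of $\theta_\flat$. For $\phi\in C_c^\infty(X)$, Lemma \ref{flat} and \eqref{conf} give
\begin{equation}\label{key}
\int_X\phi^2(Tv)^2dV_{\theta_\flat}\leq4\int_X|\nabla_b\phi|^2K|\nabla_bv|^2dV
=\frac23\int_{\tM}|\nabla_b\phi|^2\,LF\,dV .
\end{equation}
The same holds for $\phi\in C_c^\infty(\tM)$. Indeed, cut $\phi$ off in coordinate balls of radius $\varepsilon$ about the finitely many points of $P$ in its support. Since $LF$ is smooth, the right side changes by $O(\varepsilon^{-2}\varepsilon^5)$, and we let $\varepsilon\to0$. Now take $\phi=\phi_j$. The right side of \eqref{key} tends to $0$ by dominated convergence. Therefore $Tv=0$ on $X$.

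The map $\Phi$ identifies a punctured neighborhood of $p$ with a region $\{\rho>R\}$ in $H_2$. There $\partial_tv=0$, and $v\to1$ as $\rho\to\infty$. Each point of this region lies on a vertical half-line contained in the region, so $v=1$ near $p$. By the strong maximum principle (F2), $v\equiv1$. Hence $P=\{p\}$ and $K=G$. Finally, $G=g$ outside a compact set, which gives the assertions about $K$.
\end{proof}

\section{Asymptotically flat pseudohermitian manifolds}\label{SAF}

Let $D_R(z,t)=(Rz,R^2t)$, $S_R=\{\rho=R\}$ and $\A=\{\frac12\leq\rho\leq2\}$. As usual, the remainders in the next definition may be differentiated, each horizontal derivative gaining one power of $\rho^{-1}$. Thus $f=O(\rho^{-s})$ means that $R^sf\circ D_R$ is bounded in each $C^k(\A)$ as $R\to\infty$. Only finitely many derivatives will be used.

\begin{definition}[\cite{CC}]
A pseudohermitian $5$-manifold $(N,J,\theta)$ is \emph{asymptotically flat} if it is the union of a compact set and an end, identified with $\{\rho>\rho_0\}\subset H_2$, on which there is a unitary coframe with
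\begin{equation}\label{af}
\begin{split}
\theta&=\big(1+a\rho^{-4}+O(\rho^{-5})\big)\oth+O(\rho^{-5})_\beta\,dz^\beta+O(\rho^{-5})_{\bar\beta}\,dz^{\bar\beta},\\
\theta^\alpha&=\big(1+\tilde a\rho^{-4}+O(\rho^{-5})\big)\oth^\alpha+O(\rho^{-5})^\alpha\,\oth+O(\rho^{-6})_{\bar\beta}^\alpha\,dz^{\bar\beta}
\end{split}
\end{equation}
for some real constants $a$ and $\tilde a$.
\end{definition}

In \cite{CC} these constants are written $c_2A$ and $\tilde c_2A$, and $W\in L^1(N)$ is also required. We do not use that condition.

Put $\theta_R=R^{-2}D_R^*\theta$ and $\theta_R^\alpha=R^{-1}D_R^*\theta^\alpha$. All that we need from \eqref{af} is that, in each $C^k(\A)$,
\begin{equation}\label{afR}
\begin{split}
\theta_R&=(1+aR^{-4}\rho^{-4})\,\oth+O(R^{-5}),\\
\theta_R^\alpha&=(1+\tilde aR^{-4}\rho^{-4})\,\oth^\alpha+O(R^{-4})\,\oth+O(R^{-5}).
\end{split}
\end{equation}
Comparing the terms of order $R^{-4}$ in $\theta_R\wedge d\theta_R=i\theta_R\wedge\theta_R^\alpha\wedge\theta_R^{\bar\alpha}$, we find that $a=2\tilde a$.

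\subsection{Pseudohermitian mass}

Orient $H_2$ by $dV_{\oth}$, and $S_R$ as the boundary of $\{\rho\leq R\}$. The p-mass is
\[
m(J,\theta):=\lim_{R\to\infty}2i\oint_{S_R}\kappa\wedge\theta\wedge d\theta,
\qquad\kappa:=\theta_1{}^1+\theta_2{}^2 .
\]
The following formula is in \cite{CC}. We derive it without computing the individual connection forms.

\begin{lemma}\label{mass}
We have $m(J,\theta)=2c_0a$, where $c_0>0$ is the constant in \eqref{fund}.
\end{lemma}

\begin{proof}
Let $\zeta_R=\theta_R\wedge\theta_R^1\wedge\theta_R^2$, $\kappa_R=D_R^*\kappa$ and $f=\rho^{-4}$. The structure equations \eqref{SE} give $d\zeta_R=-\kappa_R\wedge\zeta_R$. This determines the $(0,1)$ part of $\kappa_R$. Since $\kappa_R$ is purely imaginary, it determines $\kappa_R$ modulo $\theta_R$. By \eqref{afR},
\[
\zeta_R=(1+2aR^{-4}f)\,\oth\wedge\oth^1\wedge\oth^2+O(R^{-5}),
\]
and $\oth\wedge\oth^1\wedge\oth^2$ is closed. Therefore
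\[
\kappa_R\wedge\theta_R=2aR^{-4}(f_\alpha\oth^\alpha-f_{\bar\alpha}\oth^{\bar\alpha})\wedge\oth+O(R^{-5}),
\]
where $f$ is differentiated along the standard frame. It follows that
\[
m(J,\theta)=\lim_{R\to\infty}2iR^4\oint_{S_1}\kappa_R\wedge\theta_R\wedge d\theta_R
=4a\oint_{S_1}i(f_\alpha\oth^\alpha-f_{\bar\alpha}\oth^{\bar\alpha})\wedge\oth\wedge d\oth .
\]
For any function $f$, the exterior derivative of the last integrand is $\frac12\Delta_bf\,dV_{\oth}$. By Stokes' theorem and \eqref{fund}, the last integral equals $c_0/2$.
\end{proof}

\subsection{Adding a point at infinity}

The coordinates in \eqref{af} need not be a CR chart. We correct them without changing $a$.

\begin{lemma}\label{chart}
Let $(N,J,\theta)$ be asymptotically flat and spherical. Then there is a CR diffeomorphism $\Psi$ between neighborhoods of infinity in $N$ and in $H_2$, taking infinity to infinity, such that in the coordinates given by $\Psi$
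\begin{equation}\label{h}
\theta=h\,\oth,\qquad h=1+a\rho^{-4}+o(\rho^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
Increase $\rho_0$ so that $q=1+a\rho^{-4}$ is positive. The contact form $\vartheta=\theta/q$, with Reeb field $T_\vartheta$, has the unitary coframe $\vartheta^\alpha=q^{-1/2}(\theta^\alpha-\theta^\alpha(T_\vartheta)\vartheta)$. Rescale these forms as before. By \eqref{afR}, $\vartheta_R=\oth+O(R^{-5})$, so its Reeb field is $\partial_t+O(R^{-5})$. The term $O(R^{-4})\oth$ in \eqref{afR} therefore cancels in $\vartheta_R^\alpha$. Since $a=2\tilde a$, we get $\vartheta_R^\alpha=\oth^\alpha+O(R^{-5})$.

Let $\varpi$ be the Chern-Moser form of $(\vartheta,\vartheta^\alpha)$. As in (F4), we regard $D_R$ and the left translation $\ell(x)$ by $x\in H_2$ as matrices in $SU(3,1)$. By (F4)(a) and (b),
\begin{equation}\label{om}
D_R^*(\varpi-\ell^{-1}d\ell)=D_R\,O(R^{-5})\,D_R^{-1}\quad\text{on }\A .
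\end{equation}
The end is simply connected. So by (F4)(c) there is a map $\sigma$ from the end to $SU(3,1)$ with $\sigma^{-1}d\sigma=\varpi$, and $\Psi(x)=\sigma(x)\cdot0$ is a local CR diffeomorphism. Put
\[
\mu=\sigma\ell^{-1},\qquad\mu_R(x)=D_R^{-1}\mu(D_Rx)D_R .
\]
Then $\Psi(x)=\mu(x)\cdot x$ and $\mu^{-1}d\mu=\ell(\varpi-\ell^{-1}d\ell)\ell^{-1}$. For $s\geq1$, \eqref{om} and \eqref{dil} give
\[
D_s^*(\mu_R^{-1}d\mu_R)=D_s\,O\big((sR)^{-5}\big)\,D_s^{-1}=O(s^{-3}R^{-5})\quad\text{on }\A .
\]
Give $H_2\setminus\{0\}\cong S_1\times\mathbb R$ a product Riemannian metric in which $D_s$ is translation by $\log s$. The last estimate says that
\begin{equation}\label{ode}
|\mu_R^{-1}d\mu_R|\leq CR^{-5}\rho^{-3}\quad\text{on }\{\rho\geq\tfrac12\}.
\end{equation}
The right side decays exponentially along the cylinder. By Gronwall's inequality $\mu_R$ is bounded for fixed $R$, and so it has a limit in $SU(3,1)$ as $\rho\to\infty$. The same is then true of $\mu$. Multiplying $\sigma$ on the left by a constant, we arrange that $\mu\to I$. Then $\mu_R\to I$ for every $R$. Integrating \eqref{ode} inward from infinity gives $\mu_R=I+O(R^{-5})$ in $C^1(\A)$. Since $D_R^{-1}\Psi(D_Rx)=\mu_R(x)\cdot x$, we conclude that
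\begin{equation}\label{close}
D_R^{-1}\circ\Psi\circ D_R=\mathrm{id}+O(R^{-5})\quad\text{in }C^1(\A).
\end{equation}
Thus the ratios $(\rho\circ\Psi)/\rho$ and $\Psi^*\oth/\vartheta$ differ from $1$ by at most $C\rho^{-5}$. As $\theta=q\vartheta$, this gives \eqref{h}.

It remains to check that $\Psi$ maps $\{\rho>R_1\}$ injectively onto a neighborhood of infinity when $R_1$ is large. Suppose that $\Psi(x)=\Psi(y)$, and let $R=\rho(x)$. By \eqref{close}, the points $D_R^{-1}x$ and $D_R^{-1}y$ are joined by a short segment in $\A$, and the mean value inequality on this segment gives $x=y$. Moreover, since $(\rho\circ\Psi)/\rho$ is close to $1$, the image meets the connected set $\{\rho>2R_1\}$ in a nonempty, open and relatively closed subset. So it contains that set.
\end{proof}

\subsection{Blow-up through the Green's function}\label{blup}

Let $(M,J)$ be closed and spherical with $\Y(M,J)>0$. Let $G_p$ be the Green's function of $L_{\theta_0}$ with pole $p$, for some contact form $\theta_0$. The blow-up at $p$ is $(M\setminus\{p\},J,\theta=G_p\theta_0)$. By \eqref{conf} it has $W=0$, and up to a constant factor $\theta$ does not depend on $\theta_0$.

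Take a CR chart which sends $p$ to $\infty\in S^5$, and choose $\theta_0=\rho^{-4}\oth$ near $p$. By \eqref{fund}, \eqref{inv} and (F1), $G_p=c\rho^4+w$ with $c>0$ and $w$ smooth near $\infty$. Hence $\theta=(c+w\rho^{-4})\oth$. After a dilation of the chart, $\theta=h\oth$ with $h=1+a\rho^{-4}+O(\rho^{-5})$. The unitary coframe $h^{1/2}(\oth^\alpha+i(\log h)_{\bar\alpha}\oth)$ satisfies \eqref{af}. So the blow-up is asymptotically flat, and \eqref{h} holds in this chart without Lemma \ref{chart}.

\section{Proofs of Theorem \ref{PMT} and Corollary \ref{PMTc}}\label{SPMT}

\begin{proposition}\label{pos}
Let $(M,J)$ be a closed spherical CR $5$-manifold, and let $\theta$ be a contact form on $M\setminus\{p\}$ with $W\geq0$. Suppose that \eqref{h} holds in a CR chart which sends $p$ to $\infty$. Then $a\geq0$. If $a=0$, the chart extends to a CR diffeomorphism $\Phi:M\to S^5$ with $\theta=\Phi^*\oth$.
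\end{proposition}

\begin{proof}
By (F5), $M$ has a contact form $\theta_0$ with either $W_0>0$ everywhere or $W_0\leq0$ everywhere. Write $\theta=u\theta_0$. Then $Lu=Wu^2\geq0$ and $u\to+\infty$ at $p$. If $W_0\leq0$, then $\Delta_bu\geq0$ and the nonconstant function $u$ attains its minimum, contrary to (F2). Hence $W_0>0$.

Choose $\tilde p\in\pi^{-1}(p)$, and let $\Phi$ be the developing map which agrees with the given chart near $\tilde p$. Let $K$ be as in Theorem \ref{inj}, so that $\tilde p$ is its only pole. Lift $u$ to $\tM\setminus\pi^{-1}(p)$. The function $u/K$ extends $h$ to this set, and we again call it $h$.

For $\varepsilon>0$, the function $(1+\varepsilon)u-K$ tends to $+\infty$ at each point of $\pi^{-1}(p)$. At $\tilde p$ this is because $h\to1$, and at the other points it is because $K$ is finite. The function is also bounded below by $-K$, which tends to $0$ at infinity. By Lemma \ref{min} it is nonnegative. Hence $h\geq1$. By \eqref{conf}, $3\Delta_b^\flat h=Wh^2\geq0$. So by (F2) either $h>1$ everywhere or $h\equiv1$.

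Suppose that $h>1$. Fix a large $R$, and choose $\varepsilon>0$ so that $h-1-\varepsilon\rho^{-4}\geq0$ on $S_R$. This function has nonnegative flat sublaplacian on $\{\rho>R\}$ and tends to $0$ as $\rho\to\infty$. By (F2) it is nonnegative there. Thus $a\geq\varepsilon>0$.

Suppose that $h\equiv1$. Then $a=0$, and $u=K$ has only one pole, so $\tM=M$. The injective local diffeomorphism $\Phi$ of the compact manifold $M$ is then onto $S^5$, and $\theta=\Phi^*\oth$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PMT}]
Attach the point $\infty\in S^5$ to $N$ by the chart $\Psi$ of Lemma \ref{chart}. We obtain a closed spherical manifold $M=N\cup\{p\}$ to which Proposition \ref{pos} applies. By Lemma \ref{mass}, $m(J,\theta)=2c_0a\geq0$, and equality implies that $(N,J,\theta)$ is isomorphic to $(H_2,\mathring J,\oth)$.

Conversely, suppose that $N$ is the Heisenberg group, with any choice of asymptotic coordinates. By (F3), $\Psi$ agrees near infinity with an automorphism of $S^5$ fixing $\infty$, which multiplies $\oth$ by a constant. So $h$ is constant near infinity, and $a=0$.
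\end{proof}

\begin{proof}[Proof of Corollary \ref{PMTc}]
Apply Proposition \ref{pos} and Lemma \ref{mass} in the chart of Subsection \ref{blup}. They show that the p-mass is nonnegative, and that it vanishes only if $M$ is CR equivalent to $S^5$. Conversely, by \eqref{fund}, \eqref{inv} and the uniqueness of the Green's function, the blow-up of $S^5$ at $\infty$ is $H_2$ with a constant multiple of $\oth$. It has zero p-mass.
\end{proof}

\section{Proof of Theorem \ref{YMP}}\label{SY}

By (F5) we can choose $\theta_0$ with $W_0>0$, and we use the notation of Section \ref{SDev}. Put $\Y_0=\Y(S^5,\hat J)$. If $\Gamma$ is trivial, then $\Phi$ identifies $M$ with $S^5$, where the standard contact form is a minimizer by (F6). Suppose that $\Gamma$ is nontrivial. We show that $\Y(M,J)<\Y_0$.

Let $\hat\theta$ be the standard contact form on $S^5$, scaled to have volume $1$. Its curvature is $\Y_0$. Write $\Phi^*\hat\theta=U\theta_0$. By \eqref{conf} and the injectivity of $\Phi$,
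\[
LU=\Y_0U^2,\qquad V:=\int_{\tM}U^3dV\leq1 .
\]
The ratio $U/K=(\hat\theta/\oth)\circ\Phi$ is bounded by \eqref{inv}. Hence $U\in L^2(\tM)$ by Theorem \ref{inj}. Integration by parts, \eqref{cut} and dominated convergence give
\[
E(\phi_jU)=\int_{\tM}\big(\phi_j^2\,U\,LU+3U^2|\nabla_b\phi_j|^2\big)dV\longrightarrow\Y_0V .
\]
Define functions on $M$ by
\[
u_j=\Big(\frac1j+\sum_{\gamma\in\Gamma}(\phi_jU)^2\circ\gamma\Big)^{1/2},
\qquad u=\Big(\sum_{\gamma\in\Gamma}U^2\circ\gamma\Big)^{1/2}.
\]
The $u_j$ are smooth and positive, and they converge pointwise to $u$. By the Cauchy-Schwarz inequality, $|\nabla_bu_j|^2\leq\sum_\gamma|\nabla_b(\phi_jU)|^2\circ\gamma$. Therefore
\[
\Y(M,J)\Big(\int_Mu_j^3\,dV\Big)^{2/3}\leq E(u_j)\leq E(\phi_jU)+\frac1j\int_MW_0\,dV .
\]
Fatou's lemma gives $\Y(M,J)(\int_Mu^3dV)^{2/3}\leq\Y_0V$. In particular $u$ is finite almost everywhere. Since $\Gamma$ is nontrivial, $u>U\circ\gamma$ for every $\gamma$. Thus $u^3>\sum_\gamma U^3\circ\gamma$ almost everywhere, and $\int_Mu^3dV>V$. We conclude that
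\[
\Y(M,J)<\Y_0V^{1/3}\leq\Y_0 .
\]
By (F6) there is a smooth positive minimizer. In both cases a constant multiple of the minimizer solves \eqref{YE}, because $\Y(M,J)>0$. \qed

\section{Examples}\label{SEx}

The quotient $\mathbb{RP}^5=S^5/\{\pm1\}$ is spherical and has positive CR Yamabe constant. Let $M'$ be any closed spherical CR $5$-manifold with positive CR Yamabe constant. By the connected sum theorem of \cite{CC1}, $\mathbb{RP}^5\#M'$ admits a spherical structure with positive CR Yamabe constant, so Corollary \ref{PMTc} and Theorem \ref{YMP} apply to it.

None of these manifolds is spin. Indeed, let $x$ generate $H^1(\mathbb{RP}^5;\mathbb Z_2)$. Then $w_2(\mathbb{RP}^5)=\binom62x^2=x^2$, and this class is nonzero on a linear $\mathbb{RP}^2$ which avoids the ball removed in forming the sum. This applies in particular to $\mathbb{RP}^5\#\mathbb{RP}^5$, which is listed as spin in Section 6 of the arXiv version of \cite{CC}. The existence of minimizers asserted there for this manifold follows from Theorem \ref{YMP}.

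\section{Appendix: Basic facts in pseudohermitian geometry}

Our conventions are those of \cite{CC}; see \cite{We} and \cite{Le} for background. Contact forms have positive Levi form, and repeated indices are summed. A unitary coframe consists of $(1,0)$-forms $\theta^\alpha$ with $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$. Its connection and torsion forms satisfy
\begin{equation}\label{SE}
d\theta^\beta=\theta^\alpha\wedge\theta_\alpha{}^\beta+\theta\wedge\tau^\beta,
\qquad\theta_\alpha{}^\beta+\theta_{\bar\beta}{}^{\bar\alpha}=0 .
\end{equation}
We write $W$ for the Tanaka-Webster scalar curvature, and
\[
dV_\theta=\theta\wedge(d\theta)^n,\qquad
|\nabla_bf|^2=2f_\alpha f_{\bar\alpha},\qquad
\Delta_bf=-(f_{\alpha\bar\alpha}+f_{\bar\alpha\alpha}).
\]
Thus $\Delta_b$ is a nonnegative operator. Let $n=2$ and $L_\theta=3\Delta_b+W$. If $\theta'=u\theta$, then
\begin{equation}\label{conf}
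L_\theta(uf)=u^2L_{\theta'}f,\qquad
|\nabla_b'f|_{\theta'}^2=u^{-1}|\nabla_bf|_\theta^2,\qquad
dV_{\theta'}=u^3dV_\theta .
\end{equation}
In particular $L_\theta u=W'u^2$.

On the Heisenberg group $H_2=\mathbb C^2\times\mathbb R$ we put $\rho=(|z|^4+t^2)^{1/4}$ and
\[
\oth=dt+iz^\alpha dz^{\bar\alpha}-iz^{\bar\alpha}dz^\alpha,\qquad\oth^\alpha=\sqrt2\,dz^\alpha .
\]
The connection and torsion forms of this coframe vanish. The dual frame is given by $T=\partial_t$ and $Z_\alpha=\frac1{\sqrt2}(\partial_{z^\alpha}+iz^{\bar\alpha}\partial_t)$, and
\begin{equation}\label{comm}
[Z_\alpha,Z_\beta]=0,\qquad[Z_{\bar\beta},Z_\alpha]=i\delta_{\alpha\beta}T .
\end{equation}
By \cite{Fo}, there is a constant $c_0>0$ such that, with respect to $dV_{\oth}$,
\begin{equation}\label{fund}
\Delta_b\rho^{-4}=c_0\delta_0 .
\end{equation}
The Cayley transform identifies $S^5$ with $H_2\cup\{\infty\}$. The inversion $\iota(z,t)=(z/\omega,-t/|\omega|^2)$, where $\omega=t+i|z|^2$, is a CR chart centered at $\infty$, and
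\begin{equation}\label{inv}
\iota^*\oth=\rho^{-4}\oth,\qquad\iota^*(|z|^4+t^2)=\rho^{-4}.
\end{equation}
So $\rho^{-4}\oth$ extends across $\infty$ as a contact form, and $\rho^{-4}$ extends as a smooth function vanishing at $\infty$.

We also use the following classical results.

\medskip\noindent\textbf{(F1)} (H\"ormander \cite{Ho}) The operator $L_\theta$ is hypoelliptic. If $\Omega'$ is a compact subset of an open set $\Omega$, there is a constant $C$ such that $\sup_{\Omega'}|g|\leq C\|g\|_{L^2(\Omega)}$ whenever $L_\theta g=0$ on $\Omega$.

\medskip\noindent\textbf{(F2)} (Bony \cite{Bo}) If a smooth function $w$ satisfies $\Delta_bw\geq0$ on a connected open set and attains its minimum there, then it is constant.

\medskip\noindent\textbf{(F3)} (\cite{CM}, \cite{BS}) The group $SU(3,1)$ acts transitively on $S^5$ by CR automorphisms. Every CR diffeomorphism between connected open subsets of $S^5$ is the restriction of one of these. Those which fix $\infty$ multiply $\oth$ by a constant. On a simply connected spherical $5$-manifold, every germ of a CR chart extends to a local CR diffeomorphism into $S^5$, called a developing map.

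\medskip\noindent\textbf{(F4)} The left translations $\ell(x)$ and the dilations $D_s$ of $H_2$ are represented in $SU(3,1)$ by unipotent matrices and by $\operatorname{diag}(s,1,1,s^{-1})$, in a suitable basis. They satisfy
\begin{equation}\label{dil}
\ell(D_sx)=D_s\ell(x)D_s^{-1},\qquad\|D_s\|=\|D_s^{-1}\|=s\quad(s\geq1).
\end{equation}
A contact form with a unitary coframe determines a section of the Chern-Moser bundle. The pullback of the Chern-Moser connection by this section is an $\mathfrak{su}(3,1)$-valued $1$-form $\varpi$ with the following properties (\cite{CM}, \cite{We}; explicit formulas are in \cite[Proposition 3.1]{EHZ}).
\begin{enumerate}
\item[(a)] It is a universal polynomial expression in the coframe, the connection forms, and the pseudohermitian curvature and torsion with their covariant derivatives. For the standard coframe of $H_2$ it equals $\ell^{-1}d\ell$. In particular it is natural under diffeomorphisms, and there is a $k$ such that a coframe which is $\varepsilon$-close to the standard one in $C^k(\A)$ has $\varpi=\ell^{-1}d\ell+O(\varepsilon)$ on $\A$ as $\varepsilon\to0$.
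\item[(b)] Replacing $(\theta,\theta^\alpha)$ by $(s^2\theta,s\theta^\alpha)$, for a constant $s>0$, replaces $\varpi$ by $D_s\varpi D_s^{-1}$.
\item[(c)] If $J$ is spherical, then $d\varpi+\varpi\wedge\varpi=0$. Hence $\sigma^{-1}d\sigma=\varpi$ has an $SU(3,1)$-valued solution on any simply connected domain. For every solution, $x\mapsto\sigma(x)\cdot0$ is a local CR diffeomorphism into $S^5$.
\end{enumerate}

\medskip\noindent\textbf{(F5)} A closed strictly pseudoconvex CR $5$-manifold has a contact form whose curvature is everywhere positive, zero or negative, according to the sign of $\Y(M,J)$. One multiplies any contact form $\theta$ by a positive first eigenfunction of $L_\theta$.

\medskip\noindent\textbf{(F6)} (Jerison and Lee \cite{JL1}, \cite{JL2}) The standard contact form of $S^5$ attains $\Y(S^5,\hat J)$. If $M$ is a closed strictly pseudoconvex CR $5$-manifold with $\Y(M,J)<\Y(S^5,\hat J)$, then a smooth positive function attains $\Y(M,J)$.

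\end{document}
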